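\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\word}{\mathrm{word}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[Wavefront sets for arbitrary $\GL$-covers]{Wavefront sets for representations of arbitrary finite central covers of $p$-adic $\GL_r$}
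\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We first study invariant forms on representations of mirabolic subgroups of the Kazhdan--Patterson and Savin covers, in any residual characteristic. They show that a cuspidal reducibility point is the reciprocal of an integer, and that the segment representation of that length has a unique Whittaker model. We then compute the highest Bernstein--Zelevinsky derivative of every irreducible genuine representation, its wavefront set, and the leading coefficient of its character expansion. Finally, we deduce that every irreducible representation of every finite central cover of $\GL_r(F)$ has a single orbit as its wavefront set. This removes both the tameness hypothesis and the restriction on the cover from a theorem of Gao, Wang and Zou.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

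Fix a finite extension $F/\Q_p$ and write $G_r=\GL_r(F)$. A \emph{cover} is a topological central extension by a finite abelian group. For an irreducible smooth representation $\pi$ of a cover of $G_r$, let $c_{\mathcal O}(\pi)$ be the coefficients of its local character expansion \cite{Li12}. The wavefront set $\WF(\pi)$ consists of the maximal nilpotent orbits $\mathcal O$ with $c_{\mathcal O}(\pi)\ne0$. We identify orbits with partitions of $r$, ordered by dominance.

Take the highest Bernstein--Zelevinsky derivative of $\pi$, then the highest derivative of the result, and so on. The successive degrees form a composition $\lambda_\pi$ of $r$. For $G_r$ itself, M\oe glin and Waldspurger \cite{MW87} proved
\begin{equation}\label{E:main}
\WF(\pi)=\{\lambda_\pi\}.
\end{equation}

For covers, the first results concerned theta representations \cite{KP84,Cai19,KOW} and Iwahori-spherical representations \cite{GW}; a general prediction is made in \cite{GLLS}. Gao, Wang and Zou \cite[Theorem 6.2]{GWZ} proved \eqref{E:main} for all irreducible genuine representations of an $n$-fold cover, under two hypotheses:
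\begin{itemize}
\item the cover is of Kazhdan--Patterson (KP) or Savin (S) type;
\item $p\nmid n$.
\end{itemize}
The first gives access to the Zelevinsky classification of Kaplan, Lapid and Zou \cite{KLZ}. The second gives access to Zou's type theory \cite{Zou23,Zou25}, which evaluates the Whittaker dimensions of segment representations as binomial coefficients. That evaluation fails when $p\mid n$. For example, when $n$ is odd it predicts that the irreducible genuine representations of the S-cover of $G_1$ have dimension at most $n$, whereas their dimension is $n|n|_F^{-1/2}$.

\subsection{Main result}

We remove both hypotheses.

\begin{thm}[Theorem \ref{T:all}]\label{T:01}
Let $\pi$ be an irreducible smooth representation of any cover of $G_r$, with no condition on $p$. Then $\lambda_\pi$ is a partition and $\WF(\pi)=\{\lambda_\pi\}$.
\end{thm}

The partition is read off from a multisegment for a KP-cover determined by the restriction of $\pi$ to $\SL_r(F)$. For KP-covers and S-covers we prove more. The notation is set up in \S\ref{S:2}: $s_\rho>0$ is the reducibility point of a cuspidal representation $\rho$, and $w=\delta_r\dim\Wh$ is a normalized Whittaker dimension, where $\delta_r$ is an explicit integer.

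\begin{thm}[Proposition \ref{P:N}, Theorems \ref{T:one}, \ref{T:der}, \ref{T:WF}]\label{T:02}
Let $\ol{G_r}$ be a KP-cover or an S-cover, with no condition on $p$.
\begin{enumerate}
\item The number $n(\rho):=1/s_\rho$ is an integer. If $\Delta$ is a segment of length $l$ on $\rho$, then $Z(\Delta)$ is generic if and only if $l\le n(\rho)$. If $l=n(\rho)$, then $\dim\Wh(Z(\Delta))=1$.
\item Let $\m^-$ be obtained from $\m$ by deleting the last $\min(l,n(\rho))$ members of each segment, and let $\m_<$ be the sum of the segments of $\m$ with $l<n(\rho)$. The highest derivative of $Z(\m)$, of degree $k$ say, is a direct sum of exactly $(\delta_{r-k}/\delta_r)\,w(Z(\m_<))$ twists of $Z(\m^-)$.
\item One has $\WF(Z(\m))=\{\lambda_\m\}$ and
$c_{\lambda_\m}(Z(\m))=\delta_r^{-1}\prod_{j\ge0}w(Z(\m_j))$,
where $\lambda_\m$ and $\m_j$ are given by \eqref{E:lambda}.
\end{enumerate}
\end{thm}

When $p\nmid n$, part (1) is in \cite{Zou23,Zou25}. In that case \cite[Theorem 5.1]{GWZ} gives the degree of the highest derivative and the isomorphism type of the constituents of its socle, and it gives the whole derivative when $\m_<$ is empty. Part (2) and the formula for $c_{\lambda_\m}$ go beyond this in the tame case too. The uniqueness in (1) is of the kind required in \cite{Suz98} and \cite[Conjecture 14]{Kap23}. For theta representations at $p\mid n$, Kazhdan and Patterson \cite{KP84} obtained it globally.

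Our proofs of these theorems are local and use no types. We show that $Z(\Delta)$ is essentially unitarizable, by the complementary series argument of \cite{Ber84,Tad86}. An inequality for the exponents of derivatives, which is a weak form of Bernstein's unitarity criterion \cite{Ber84}, then forces $1/s_\rho\in\Z$. For uniqueness we restrict to the stabilizer of two covectors, as in the Kirillov--Shalika model of Lapid and Mao \cite{LM20}. We also use that $\SL_2(F)$ acts trivially on a finite-dimensional degenerate Whittaker space, an observation familiar from \cite{JLS,GLT}. The homogeneity argument in \S\ref{S:hom} follows \cite{BZ77,Zel80} and \cite[Proposition 5.5]{GWZ}.

\section{Extended products and Whittaker models}\label{S:2}

\subsection{The covers}

Until \S\ref{S:all}, $\ol{G_r}$ is an $n$-fold Brylinski--Deligne cover \cite{BD01} of KP or S type, with $|\mu_n(F)|=n$ and quadratic form $Q$. Bars denote preimages, and unipotent subgroups are lifted canonically. Representations are smooth, and $\mu_n$ acts through a fixed faithful character $\epsilon$. Put $\ol{G_0}=\mu_n$, $\nu=|\det|_F$ and $n_\alpha=n/\gcd(n,Q(\alpha^\vee))$. Let $\varpi$ be a uniformizer. Scalar matrices in $F^{\times n}$ lift to central elements.

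For a KP-cover, $Q(\alpha^\vee)=-1$. With $\mathbf a=Q(e_1)$, put
\[
A=F^\times/F^{\times n},\qquad d_r=\gcd(n,2r\mathbf a+r-1),\qquad \delta_r=[F^\times:F^{\times d_r}]^{1/2}.
\]
For an S-cover, $Q(e_1)=-1$ and distinct blocks of a Levi subgroup commute. We then put $A=1$ and $\delta_r=1$. In both cases $\delta_0=1$, and $\delta_r$ depends only on $r$ modulo $n_\alpha$.

A \emph{twist} of $\pi$ always means $\pi\otimes(\chi\circ\det)$ with $\chi$ a character of $A$. We write $\pi\sim\pi'$ if $\pi'$ is a twist of $\pi$. The complex conjugate of the contragredient of $\pi$ is denoted by $\pi^*$.

\subsection{Extended products}

We use the extended tensor product of \cite[\S2.3]{GWZ}. For closed subgroups $H_i\subset G_{r_i}$, let $H_i^\circ$ be the kernel of $\det:H_i\to A$. The groups $\ol{H_i^\circ}$ commute with one another. For representations $\pi_i$ of $\ol{H_i}$, put
\[
\pi_1\boxtimes\dots\boxtimes\pi_t=\Big(\prod_i[A:\det H_i]\Big)\cdot
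\Ind_{\ol{H_1^\circ\times\dots\times H_t^\circ}}^{\ol{H_1\times\dots\times H_t}}(\pi_1\otimes\dots\otimes\pi_t).
\]
For S-covers this is the usual tensor product. When $H_i=G_{r_i}$, we write $\pi_1\times\dots\times\pi_t$ for its normalized parabolic induction to $\ol{G_r}$, where $r=\sum r_i$.

These functors are exact, commute with ${}^*$, and are unchanged by twisting a factor or the result. Permutation matrices permute the factors of $\boxtimes$. Write $V\approx V'$ if $V$ and $V'$ have isomorphic positive multiples. Then $\times$ is associative up to $\approx$ \cite[\S\S2.3, 3.1]{GWZ}.

Suppose the $\pi_i$ are irreducible representations of $\ol{G_{r_i}}$. By \cite[\S4]{KLZ} and \cite[Theorem 2.1, Proposition 2.3]{Zou22}, which allow $p\mid n$, the following holds.
\begin{itemize}
\item[(T)] $\pi_1\boxtimes\dots\boxtimes\pi_t$ is semisimple of length $|A|^t\delta_r/\prod_i\delta_{r_i}$. Its irreducible summands, the metaplectic tensor products, are twists of one another. Each is determined by the character $\omega$ through which $Z(\ol{G_r})$ acts.
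\end{itemize}
The parabolic induction of such a summand is written $(\pi_1\times\dots\times\pi_t)_\omega$.

Let $R_r$ be the Grothendieck group of finite length representations of $\ol{G_r}$, with twists identified. Then $R=\bigoplus_rR_r$ is a commutative ring under $[\pi_1][\pi_2]=[(\pi_1\times\pi_2)_\omega]$ \cite[\S5]{KLZ}. By (T),
\begin{equation}\label{E:prod}
[\pi_1\times\pi_2]=\frac{|A|^2\delta_r}{\delta_{r_1}\delta_{r_2}}\,[\pi_1][\pi_2].
\end{equation}

\subsection{Zelevinsky classification}

Cuspidal representations are irreducible and are taken up to twist. The \emph{exponent} of a cuspidal $\rho$ is the real number $x$ for which $\rho\nu^{-x}$ is unitarizable. The \emph{support} of an irreducible representation is its cuspidal support, viewed as a multiset.

We recall the results of \cite[\S\S6--7]{KLZ}, where $p$ is arbitrary. They are proved there for KP-covers. For S-covers see \cite[Remark 7.6]{KLZ} and \cite[Remark 9.9]{Zou23}; the S-case is not used for Theorem \ref{T:01}.

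For a cuspidal representation $\rho$ of $\ol{G_{r_0}}$ there is a unique $s_\rho>0$ such that $(\rho\times\rho\nu^{s_\rho})_\omega$ is reducible. A segment is a sequence
\[
\Delta=[a,b]_\rho=(\rho\nu^{as_\rho},\rho\nu^{(a+1)s_\rho},\dots,\rho\nu^{bs_\rho}),
\]
of length $l=b-a+1$ and degree $lr_0$. The representation $Z(\Delta)$, defined up to twist, is the socle of the product $(\rho\nu^{as_\rho}\times\dots\times\rho\nu^{bs_\rho})_\omega$. We put $Z(\emptyset)=\epsilon$. The words ``linked'' and ``precedes'' have their usual meaning.
\begin{itemize}
\item[(Z1)] The normalized Jacquet module of $Z([a,b]_\rho)$ of type $(r-k,k)$ is zero unless $k=jr_0$. In that case it is an irreducible summand of $Z([a,b-j]_\rho)\boxtimes Z([b-j+1,b]_\rho)$. Also $Z(\Delta)^*\sim Z(\Delta^*)$, where $[a,b]_\rho^*=[-b,-a]_{\rho^*}$.
\item[(Z2)] $(Z(\Delta)\times Z(\Delta'))_\omega$ is irreducible if and only if $\Delta$ and $\Delta'$ are not linked.
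\item[(Z3)] List a multisegment $\m=\Delta_1+\dots+\Delta_t$ in a \emph{standard order}, meaning that $\Delta_i$ does not precede $\Delta_j$ for $i<j$. Then $(Z(\Delta_1)\times\dots\times Z(\Delta_t))_\omega$ has an irreducible socle $Z(\m)$, which occurs in it with multiplicity one. The map $\m\mapsto Z(\m)$ is a bijection onto the irreducible representations up to twist.
\end{itemize}
An order is standard if the exponents of the first members, or those of the last members, weakly decrease. For a standard order put
\[
\Pi(\m)=Z(\Delta_1)\times\dots\times Z(\Delta_t),\qquad
\Pi^{\rev}(\m)=Z(\Delta_t)\times\dots\times Z(\Delta_1).
\]
The socle of $\Pi(\m)$ is a sum of twists of $Z(\m)$, and no other constituent of $\Pi(\m)$ is such a twist. We include the proof of two familiar complements.

\begin{lm}\label{L:word}
\begin{enumerate}
\item $Z(\m)^*\sim Z(\m^*)$. Hence the cosocle of $\Pi^{\rev}(\m)$ is a sum of twists of $Z(\m)$.
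\item If $\Delta,\Delta'$ are linked, the constituents of $Z(\Delta)\times Z(\Delta')$ are, up to twist, exactly $Z(\Delta+\Delta')$ and $Z((\Delta\cup\Delta')+(\Delta\cap\Delta'))$.
\end{enumerate}
\end{lm}

\begin{proof}
Order the cuspidals totally, compatibly with exponents, and read a segment as an increasing word. Let $\word(\n)$ be the concatenation of the segments of $\n$ in lexicographically decreasing order. This order is standard, so $\word(\n)$ occurs in a cuspidal Jacquet module of $Z(\n)$. By (Z1) and the geometric lemma, if $Z(\n)$ occurs in a product of the $Z(\Delta_i)$, then $\word(\n)$ is a shuffle of the $\Delta_i$.

Increasing words are Lyndon words. So $\n\mapsto\word(\n)$ is injective, and $\word(\m)$ is the largest shuffle of the segments of $\m$ \cite[Theorems 5.1, 6.1]{Reu93}. The rule $Z(\m')\sim Z(\m^*)^*$ permutes the finitely many multisegments of a given support, and $\word(\m')\le\word(\m)$. Thus $\m'=\m$, which gives (1).

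A shuffle of two increasing words has no weakly decreasing subword of length three. So in (2) every constituent $Z(\n)$ has at most two segments. If $\Delta\cap\Delta'\neq\emptyset$, the support leaves only the two stated choices. If $\Delta\cap\Delta'=\emptyset$, then $\n$ arises by cutting $\Delta\cup\Delta'$ at most once, and the shuffle condition allows a cut only between $\Delta$ and $\Delta'$. Both choices occur, by (Z2) and (Z3).
\end{proof}

\subsection{Degenerate Whittaker models}

Fix a non-trivial character $\psi$ of $F$. Let $U_\beta$ be the standard unipotent radical of type $\beta$. A matrix $Y$ supported on the blocks just below the diagonal defines a character $\psi_Y(u)=\psi(\tr(Yu))$ of $U_\beta$. We use the theorem of M\oe glin--Waldspurger and Varma \cite{MW87,Var14}, extended by Patel \cite{Pat15} to all covers and all $p$. For irreducible $\pi$ it includes the following.
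\begin{itemize}
\item[(W)] If the coinvariants $\pi_{U_\beta,\psi_Y}$ are non-zero, the orbit of $Y$ is dominated by a member of $\WF(\pi)$. If that orbit $\mathcal O$ belongs to $\WF(\pi)$, then $\dim\pi_{U_\beta,\psi_Y}=c_{\mathcal O}(\pi)$, which is finite and non-zero.
\end{itemize}
For a composition $\mu$ of $r$, let $\Wh_\mu(\pi)$ be this space for $\beta=(1^r)$ and $Y$ the Jordan matrix with block sizes $\mu_1,\mu_2,\dots$, read from the bottom. Put $\Wh=\Wh_{(r)}$ and $w(\pi)=\delta_r\dim\Wh(\pi)$. The next lemma is immediate from (W).

\begin{lm}\label{L:crit}
Suppose $\Wh_\lambda(\pi)\ne0$ for a partition $\lambda$, and every partition $\mu$ with $\Wh_\mu(\pi)\ne0$ satisfies $\mu\le\lambda$. Then $\WF(\pi)=\{\lambda\}$ and $c_\lambda(\pi)=\dim\Wh_\lambda(\pi)$.
\end{lm}

\section{Bernstein--Zelevinsky theory and invariant forms}

\subsection{Derivatives}

Let $P_r$ be the mirabolic subgroup and $V_r$ its unipotent radical. We use the normalized exact functors $\Phi^\pm,\Psi^\pm$ of \cite[\S3]{BZ77}; for covers see \cite[\S3.3]{GWZ}. The $k$-th derivative of a $\ol{P_r}$-module is $\tau^{(k)}=\Psi^-(\Phi^-)^{k-1}\tau$. The module $\tau$ is filtered by the $(\Phi^+)^{k-1}\Psi^+\tau^{(k)}$, and $(\Phi^+)^j(\Phi^-)^j\tau\subset\tau$. The \emph{depth} of $\tau\neq0$ is the largest $k$ with $\tau^{(k)}\ne0$.

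For a representation $\pi$ of $\ol{G_r}$, put $\pi^{(0)}=\pi$. The derivative $\pi^{(k)}$ is obtained by applying $\Wh$ to the second block of the Jacquet module of type $(r-k,k)$. It has finite length if $\pi$ has. Moreover $\Wh_\mu(\pi)$ is the iterated derivative of degrees $\mu_1,\mu_2,\dots$.

The mixed products $\pi\times\tau$ and $\tau\times\pi$, with $\tau$ a mirabolic module, are defined as in \cite[\S4.12]{BZ77}, using $\boxtimes$. The next statement is \cite[Proposition 4.13]{BZ77}. Its version for extended products is \cite[Proposition 3.7]{GWZ}, which does not assume tameness.

\begin{lm}\label{L:BZ}
Let $\pi,\pi'$ be representations of covers of general linear groups of positive rank, and let $\tau$ be a mirabolic module. Write $|_P$ for restriction to the mirabolic subgroup.
\begin{enumerate}
\item There is an exact sequence $0\to\pi|_P\times\pi'\to(\pi\times\pi')|_P\to\pi\times\pi'|_P\to0$.
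\item $\Omega(\pi\times\tau)\simeq\pi\times\Omega(\tau)$ for $\Omega=\Phi^-,\Psi^-$.
\item $\Psi^-(\tau\times\pi)\simeq\Psi^-(\tau)\times\pi$, and there is an exact sequence
\[
0\to\Phi^-(\tau)\times\pi\to\Phi^-(\tau\times\pi)\to\Psi^-(\tau)\times\pi|_P\to0.
\]
\item Every non-zero submodule of $\tau\times\pi$ has non-zero $\Phi^-$.
\end{enumerate}
\end{lm}

It follows that $(\pi\times\pi')^{(k)}$ is filtered by the $\pi^{(i)}\times\pi'^{(k-i)}$. For $\pi$ of rank $r$, define in $R\otimes\Q$
\[
D^k[\pi]=\frac{\delta_r}{\delta_{r-k}}[\pi^{(k)}].
\]
By \eqref{E:prod}, the filtration gives the Leibniz rule
\begin{equation}\label{E:Leib}
D^k(xy)=\sum_iD^i(x)\,D^{k-i}(y).
\end{equation}
Since $D^r[\pi]=w(\pi)$, the function $w$ is multiplicative.

\subsection{Invariant forms}

For $c\in\{1,2\}$, let $P_{m,c}\subset G_m$ consist of the matrices whose last $c$ rows are $(0,I_c)$. Thus $P_{m,1}=P_m$, and $P_{m+c,c}=G_m\ltimes V$ with $V=\Mat_{m\times c}(F)$. Identify $\widehat V$ with $\Mat_{c\times m}(F)$ through $\theta_x(u)=\psi(\tr(xu))$.

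For a $\ol{P_{m+c,c}}$-module $\tau$, let $\tau_x$ be its unnormalized $(V,\theta_x)$-coinvariants. If $m\ge c$, the point $x_c=(0,I_c)$ has an open $G_m$-orbit and stabilizer $P_{m,c}$. We put $\tau^\flat=\tau_{x_c}$. A \emph{form of weight $e$} on $\tau\times\tau'$ is a sesquilinear form with $B(gv,gv')=\nu(g)^eB(v,v')$.

The case $c=1$ of the following lemma is essentially \cite[\S3.7]{BZ77}.

\begin{lm}\label{L:form}
Let $m\ge c$, and let $B$ be a form of weight $e$ on $\ol{P_{m+c,c}}$-modules $\tau\times\tau'$.
\begin{enumerate}
\item The integral $\int_LB(uv,v')\theta_{x_c}(u)^{-1}du$ is the same for all sufficiently large lattices $L\subset V$. It defines a form $B^\flat$ of weight $e+c$ on $\tau^\flat\times\tau'^\flat$. If $\tau=\tau'$ and $B$ is positive definite, so is $B^\flat$.
\item Suppose $B\ne0$ and $B^\flat=0$. Then at least one of the following holds:
\begin{itemize}
\item the $\ol{G_m}$-modules $\tau_0\times\tau'_0$ carry a non-zero form of weight $e$;
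\item $c=2$, and for some $x=(0,y)$ with $y$ a non-zero column, the $\ol{P_m}$-modules $\tau_x\times\tau'_x$ carry a non-zero form of weight $e+1$.
\end{itemize}
\end{enumerate}
\end{lm}

\begin{proof}
By Fourier transform, a compact open set $\Omega\subset\widehat V$ gives an idempotent $p_\Omega$ on $\tau$ and on $\tau'$. We have $B(p_\Omega v,v')=B(v,p_\Omega v')$. The distribution $\Omega\mapsto B(p_\Omega v,v')$ is invariant under a compact open subgroup of $G_m$. It therefore has a locally constant density on the open orbit.

The integral in (1) equals $\mathrm{vol}(L)B(p_{x_c+L^\perp}v,v')$. For large $L$ this is the density at $x_c$. A vector $v$ maps to zero in $\tau^\flat$ exactly when $p_{x_c+L^\perp}v=0$ for large $L$. Hence $B^\flat$ is well defined and inherits positive definiteness. The substitution $u\mapsto gug^{-1}$ gives its weight.

For (2), regard $B$ as an equivariant distribution on the $\ell$-sheaf over $\widehat V$ whose stalk at $x$ is $\tau_x$ tensored with the complex conjugate of $\tau'_x$. If $B^\flat=0$, all the densities above vanish by equivariance. So $B$ is supported outside the open orbit. By \cite[Theorem 6.9]{BZ76}, some other orbit carries a non-zero distribution with the same equivariance.

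The other orbits are $\{0\}$ and, for $c=2$, the sets $\{y\xi:\xi\in F^m\setminus0\}$, with $\xi$ a row. An orbit of the second kind is isomorphic to the open orbit for $c=1$. Frobenius reciprocity on it gives a form on the stalk, with the weight raised by $1$ as in (1).
\end{proof}

For $c=1$ we have $\tau^\flat=\nu^{1/2}\Phi^-\tau$ and $\tau_0=\nu^{1/2}\Psi^-\tau$. So an invariant form on $\tau\times\tau'$ induces one on $\Phi^-\tau\times\Phi^-\tau'$. The passage is injective if $\Psi^-\tau=0$.

\subsection{Exponents of derivatives of unitary representations}

\begin{lm}\label{L:exp}
Let $\pi$ be a unitarizable representation of $\ol{G_r}$, and let $1\le k<r$ with $\pi^{(k)}\ne0$. Suppose a lift $z$ of $\varpi^nI_{r-k}$ acts on $\nu^{1/2}\pi^{(k)}$ by a scalar $\xi$. Then $|\xi|\le1$, with equality if $k$ is the depth of $\pi$.
\end{lm}

\begin{proof}
By Lemma \ref{L:form}, $\tau=(\Phi^-)^{k-1}\pi$ has an invariant inner product. Also $\tau_0=\nu^{1/2}\pi^{(k)}$. If $k$ is the depth, then $\Phi^-\tau=0$. So $\tau=\tau_0$ and $|\xi|=1$.

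In general, suppose $|\xi|>1$ and take $v\in\tau$. The vector $zv-\xi v$ maps to zero in $\tau_0$. It is therefore killed by the average $p_L$ over some lattice $L\subset V_{r-k+1}$. As $z^{-i}Lz^i\supset L$ for $i\ge0$, the operator $p_L$ kills every $z^i(zv-\xi v)$. Hence
\[
p_Lz^iv=\xi^ip_Lv\qquad(i\ge0).
\]
The left side has norm at most $\|v\|$, so $p_Lv=0$. Thus $\tau_0=0$, a contradiction.
\end{proof}

\section{Derivatives of segment representations}

Fix a cuspidal representation $\rho$ of $\ol{G_{r_0}}$. Multiplying by a power of $\nu$, we may assume it is unitarizable. Put $s=s_\rho$ and
\[
u_l=Z\big([-\tfrac{l-1}2,\tfrac{l-1}2]_\rho\big),\qquad w_l=w(u_l).
\]

\subsection{Unitarity}

\begin{prop}\label{P:unit}
Every $u_l$ is unitarizable.
\end{prop}

\begin{proof}
Any irreducible summand $\tau$ of $u_i\boxtimes u_j$ is Hermitian. Indeed, $\tau^*$ is another summand by (Z1). The character of $Z(\ol{G_r})$ on $\tau$ is unitary, because the exponents in the support sum to zero. So $\tau^*\simeq\tau$ by (T).

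The case $l=1$ is clear. Assume $u_l$ is unitarizable, and let $\tau$ be an irreducible summand of $u_l\boxtimes u_l$. It is unitarizable. By (T), it is isomorphic to its conjugate under the interchange of the two blocks.

For real $x$, let $I_x$ be parabolically induced from $\tau\cdot(\nu^x\otimes\nu^{-x})$, realized on a fixed space by restriction to a maximal compact subgroup. Then $I_x^*\simeq I_{-x}$. The standard intertwining operator $I_x\to I_{-x}$ is rational and not identically zero \cite{Li12}. Near any $x_0$, multiply it by a suitable power of $x-x_0$ and a constant, and take the Hermitian part. This gives an analytic family of non-zero invariant Hermitian forms on the $I_x$.

For $0\le x<s/2$, the representation $I_x$ is irreducible by (Z2), so these forms are non-degenerate. Their signatures on the vectors fixed by any small compact open subgroup are thus locally constant. As $I_0$ is unitarizable, so is $I_x$ throughout this interval. At $x=s/2$, every layer of the Jantzen filtration then carries a definite invariant form. So every constituent of $I_{s/2}$ is unitarizable.

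By Lemma \ref{L:word}(2) and (Z2), one constituent is $(u_{l+1}\times u_{l-1})_\omega$. If $l=1$ we are done. Otherwise it is induced from an irreducible Hermitian summand $\tau'$ of $u_{l+1}\boxtimes u_{l-1}$. The induced form is definite, by irreducibility. Hence the form on $\tau'$ is definite. Restricting to $\ol{G^\circ_{(l+1)r_0}}$, we find that some irreducible constituent of the restriction of $u_{l+1}$ is unitarizable. This subgroup has finite index and $u_{l+1}$ embeds in the induction of that constituent. So $u_{l+1}$ is unitarizable.
\end{proof}

\subsection{The integer $n(\rho)$}

\begin{prop}\label{P:N}
\begin{enumerate}
\item $Z([a,b]_\rho)^{(k)}=0$ unless $k=jr_0$ with $0\le j\le b-a+1$. In that case it is a direct sum of twists of $Z([a,b-j]_\rho)$, and
\[
D^k[Z([a,b]_\rho)]=w_j\,[Z([a,b-j]_\rho)].
\]
\item The number $n(\rho)=1/s_\rho$ is an integer, and $w_j>0$ if and only if $j\le n(\rho)$.
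\end{enumerate}
\end{prop}

\begin{proof}
Let $\pi_1,\pi_2$ be irreducible of positive ranks $r-k$ and $k$. By Mackey's formula, applying $\Wh$ to the second block of $\pi_1\boxtimes\pi_2$ gives a direct sum of $|A|^2\dim\Wh(\pi_2)$ twists of $\pi_1$. By (T), each irreducible summand contributes $\delta_{r-k}\,w(\pi_2)/\delta_r$ of them. Now (1) follows from (Z1).

We have $w_1>0$, because the derivatives of $\rho$ of degree strictly between $0$ and $r_0$ vanish. By (Z1) and Frobenius reciprocity, a segment representation embeds in the product attached to any cutting of its segment. So $w_j\le w_iw_{j-i}$, and $w_j>0$ implies $w_i>0$ for $i\le j$.

Suppose $w_j>0$, and take $l>j$. Then $\nu^{1/2}u_l^{(jr_0)}$ is a non-zero direct sum of twists of $u_{l-j}\nu^{(1-js)/2}$. The element $z$ of Lemma \ref{L:exp} acts on it by a scalar of absolute value $\nu(z)^{(1-js)/2}$, and $\nu(z)<1$. By Proposition \ref{P:unit} and that lemma, $js\le1$. So there is a largest $N$ with $w_N>0$. For $l>N$ the depth of $u_l$ is $Nr_0$, and the equality case of the lemma gives $Ns=1$.
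\end{proof}

\subsection{Uniqueness of Whittaker models}

\begin{thm}\label{T:one}
Let $N=n(\rho)$ and $h=r_0N$. Then $n_\alpha\mid h$ and $w_N=\dim\Wh(u_N)=1$.
\end{thm}

\begin{proof}
Put $r=2h$ and $\pi=u_{2N}$. By Proposition \ref{P:N}, $\Wh_\mu(\pi)\ne0$ exactly when all parts of $\mu$ are multiples of $r_0$ and at most $h$. So $\WF(\pi)=\{(h,h)\}$ by Lemma \ref{L:crit}.

\smallskip\noindent\emph{Step 1: the diagonal $\SL_2$.}
Apply $\flat$ with $c=2$ to $\pi$, a total of $h-1$ times. The result is $S=\pi_{U_{(2^h)},\psi_Y}$, with $Y$ of Jordan type $(h,h)$. By (W), $0<\dim S<\infty$.

Let $H=\{\diag(g,\dots,g):g\in\SL_2(F)\}$. The group $\ol H$ acts smoothly on $S$, so the kernel of this action is open and normal. The kernel meets $\mu_n$ trivially. It maps onto $H$, since $\SL_2(F)$ has no proper open normal subgroup. Hence the cover splits over $H$, and $H$ acts trivially on $S$ through the splitting.

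The coroot of $H$ is a sum of $h$ mutually orthogonal coroots of $G_r$. So $\ol H$ is the Brylinski--Deligne cover of $\SL_2(F)$ whose form takes the value $hQ(\alpha^\vee)$ on the coroot. It splits only if $n\mid hQ(\alpha^\vee)$ \cite{Moo68,Mat69}. Thus $n_\alpha\mid h$.

\smallskip\noindent\emph{Step 2: a $\ol{P_{r,2}}$-invariant form $B$ on $\pi\times\pi$ is determined by the form it induces on $S$.}
Suppose that $B\ne0$ and that its $i$-th iterate under $\flat$ is the first to vanish, with $1\le i\le h-1$. Put $m=r-2i$. The preceding iterate has weight $r-m-2$.

By Lemma \ref{L:form}(2) we get a non-zero form, either of weight $r-m-2$ on a $\ol{G_m}$-module, or of weight $r-m-1$ on a $\ol{P_m}$-module. In the second case, apply the lemma repeatedly with $c=1$. We arrive at one of two situations.
\begin{itemize}
\item[(a)] For some $1\le m'<r$, there is a non-zero form of weight $r-m'-2$ on a $\ol{G_{m'}}$-quotient of the unnormalized Jacquet module $\pi_{U_{(m',r-m')}}$.
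\item[(b)] There is a non-zero form on $\pi_{U_{(1^m,2^i)},\psi_{Y'}}$, where $Y'$ has Jordan type $(m+i,i)$.
\end{itemize}
Case (b) contradicts (W), because $m+i=2h-i>h$.

In case (a), (Z1) gives $r-m'=jr_0$ with $0<j<2N$. It also shows that a lift $z$ of $\varpi^nI_{m'}$ acts on the Jacquet module by a scalar $\xi$ with
\[
|\xi|^2=\nu(z)^{r-m'-j/N}.
\]
The weight of the form forces $j/N=2$, which is impossible. This proves the assertion.

\smallskip\noindent\emph{Step 3: every $\ol{P_r}$-invariant form $B$ on $\pi\times\pi$ is $\ol{G_r}$-invariant.}
An element $g\in H$ normalizes $P_{r,2}$. It also preserves the groups, measures and characters used in the successive operations $\flat$. So the form $B^g(v,v')=B(gv,gv')$ is $\ol{P_{r,2}}$-invariant, and $B\mapsto B^g$ commutes with passage to $S$.

By Step 1, $B$ and $B^g$ induce the same form on $S$. By Step 2, $B^g=B$. Now $P_{r,2}H$ contains $\diag(I_{r-2},\SL_2(F))$, and this subgroup generates $G_r$ together with $P_r$. The assertion follows.

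\smallskip\noindent\emph{Step 4: conclusion.}
The depth of $\pi$ is $h$, so $(\Phi^-)^{h-1}\pi=\Psi^+\pi^{(h)}$. This module has finite length. It carries the inner product induced from that of $\pi$.

Suppose it is reducible. Write it as an orthogonal sum $\kappa_1\oplus\kappa_2$ of non-zero submodules, and put $\omega_i=(\Phi^+)^{h-1}\kappa_i\subset\pi$. By the injectivity noted after Lemma \ref{L:form}, $\omega_1$ and $\omega_2$ are orthogonal. In the Hilbert completion of $\pi$, let $\mathrm{pr}$ be the orthogonal projection onto the closure of $\omega_1$. The form $\langle\mathrm{pr}\,v,v'\rangle$ is $\ol{P_r}$-invariant. It is non-zero on $\omega_1$ and zero on $\omega_2$. But by Step 3 and Schur's lemma it is a multiple of the inner product, a contradiction.

So $\pi^{(h)}$ is irreducible. Since $n_\alpha\mid h$, we have $\delta_h=\delta_{2h}=1$. Proposition \ref{P:N}(1) now gives $w_N=1$, and $\dim\Wh(u_N)=w_N/\delta_h=1$.
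\end{proof}

\section{Highest derivatives}

\subsection{Main result on highest derivatives}

For a segment $\Delta=[a,b]_\rho$ of length $l$, with $\rho$ on $\ol{G_{r_0}}$, put
\[
k_\Delta=r_0\min(l,n(\rho)),\qquad \Delta^-=[a,b-\min(l,n(\rho))]_\rho.
\]
Extend both notations additively to multisegments. Call $\Delta$ \emph{short} if $l<n(\rho)$. Write $\m=\m_<+\m_\ge$, where $\m_<$ is the sum of the short segments. By Proposition \ref{P:N} and the Leibniz rule, $\Pi(\m)$ has depth $k_\m$.

\begin{thm}\label{T:der}
The representation $Z(\m)$ has depth $k_\m$. Its highest derivative is a direct sum of twists of $Z(\m^-)$, and
\[
D^{k_\m}[Z(\m)]=w(Z(\m_<))\,[Z(\m^-)].
\]
\end{thm}

\subsection{Homogeneity and socle}\label{S:hom}

\begin{prop}\label{P:hom}
Order $\m=\Delta_1+\dots+\Delta_t$ so that the exponents of the last members weakly decrease. Then every non-zero $\ol{P_r}$-submodule of $\Pi=\Pi(\m)$ has depth $k_\m$.
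\end{prop}

\begin{proof}
We use induction on $t$. A submodule of depth $k$ contains an irreducible submodule $\omega=(\Phi^+)^{k-1}\Psi^+\sigma$, with $\sigma$ irreducible. We must show $k\ge k_\m$, and may assume $k<r$. Let $x$ be the exponent of the last member of $\Delta_1$. It is the largest exponent in the support of $\m$.

The canonical form on $\Pi\times\Pi^*$ is non-zero on $\omega\times\Pi^*$. Applying Lemma \ref{L:form} with $c=1$ gives a non-zero invariant form on $\nu^{1/2}\sigma\times\nu^{1/2}(\Pi^*)^{(k)}$. So $(\nu\sigma)^*$ is a quotient of $(\Pi^*)^{(k)}$. All exponents in the support of $\Pi^*$ are at least $-x$. Therefore
\begin{equation}\label{E:supp}
\text{all exponents in the support of $\sigma$ are at most $x-1$.}
\end{equation}

Put $Z=Z(\Delta_1)$, with $\Delta_1$ on $\rho$. If $0\le j<k_{\Delta_1}$, every constituent of $Z^{(j)}$ has in its support an exponent $x-i/n(\rho)$ with $i<n(\rho)$. This exponent exceeds $x-1$. If $t=1$, then $\sigma$ is a twist of a constituent of $Z^{(k)}$, so \eqref{E:supp} gives $k=k_{\Delta_1}$.

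Let $t>1$, and put $\m'=\Delta_2+\dots+\Delta_t$ and $\Pi'=\Pi(\m')$. Then $\Pi\approx Z\times\Pi'$. By Lemma \ref{L:BZ}(1), the restriction of $Z\times\Pi'$ to $\ol{P_r}$ is filtered by
\[
T_0=Z\times\Pi'|_P,\qquad
T_j=\big((\Phi^+)^{j-1}\Psi^+Z^{(j)}\big)\times\Pi'\quad(1\le j\le k_{\Delta_1}).
\]
So $\omega$ embeds in some $T_j$. By Lemma \ref{L:BZ}(2),(3), we have $k\ge j$, and $\sigma$ embeds in $T_j^{(k)}=Z^{(j)}\times\Pi'^{(k-j)}$. By \eqref{E:supp}, $j=k_{\Delta_1}$.

Next, $(\Phi^-)^{j-1}\omega$ is a non-zero submodule of $(\Psi^+Z^{(j)})\times\Pi'$. By Lemma \ref{L:BZ}(4), $(\Phi^-)^j\omega\ne0$, so $k>j$. Consequently
\[
\Psi^+\sigma=(\Phi^-)^{k-1}\omega\hookrightarrow Z^{(j)}\times\tau,
\qquad \tau=(\Phi^-)^{k-j-1}(\Pi'|_P).
\]
The unipotent radical of the mirabolic subgroup is normal, and it acts trivially on $\Psi^+\sigma$. Evaluating functions in the induced module, we see that $\tau$ has non-zero vectors fixed by the unipotent radical of its own mirabolic group. These vectors form a submodule of depth $1$. Applying $(\Phi^+)^{k-j-1}$ gives a submodule of $\Pi'|_P$ of depth $k-j$. By induction $k-j=k_{\m'}$, so $k=k_\m$.
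\end{proof}

Let $\mathcal C$ be the category of finite length representations of $\ol{G_r}$.

\begin{lm}\label{L:soc}
Let $\mathcal C_0\subset\mathcal C$ be a Serre subcategory containing no twist of $Z(\m)$. Suppose that, in $\mathcal C/\mathcal C_0$, an object $Y$ is both a subobject of a multiple of $\Pi(\m)$ and a quotient of a multiple of $\Pi^{\rev}(\m)$. Then $Y$ is a direct sum of twists of $Z(\m)$ in $\mathcal C/\mathcal C_0$.
\end{lm}

\begin{proof}
Let $S$ be the socle, in $\mathcal C$, of the multiple of $\Pi(\m)$. By (Z3), $Y/(Y\cap S)$ has no twist of $Z(\m)$ as a constituent. If it were non-zero, it would be the image of a non-zero quotient, in $\mathcal C$, of a multiple of $\Pi^{\rev}(\m)$. By Lemma \ref{L:word}(1), such a quotient has a twist of $Z(\m)$ as a constituent, and this constituent survives in $\mathcal C/\mathcal C_0$. Hence $Y\subset S$.
\end{proof}

\subsection{Proof of Theorem \ref{T:der}}

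Put $k=k_\m$. Since $Z(\m)\subset\Pi(\m)$, Proposition \ref{P:hom} shows that $Z(\m)$ has depth $k$.

\smallskip\noindent\emph{Semisimplicity.}
Order $\m$ so that the exponents of the first members weakly decrease. This order is standard for both $\m$ and $\m^-$. In degree $k$ the Leibniz filtration has a single non-zero term. So Proposition \ref{P:N} gives
\[
\Pi(\m)^{(k)}\approx\Pi(\m^-),\qquad \Pi^{\rev}(\m)^{(k)}\approx\Pi^{\rev}(\m^-).
\]
By exactness, $Z(\m)^{(k)}$ is a subobject of the first and a quotient of the second. Lemma \ref{L:soc}, applied to $\m^-$ with $\mathcal C_0=0$, shows that it is a direct sum of twists of $Z(\m^-)$.

\smallskip\noindent\emph{The case without short segments.}
Suppose $\m=\m_\ge$. By Theorem \ref{T:one}, $n_\alpha\mid k$, so $\delta_r=\delta_{r-k}$. That theorem and \eqref{E:Leib} also give
\[
D^k\prod_i[Z(\Delta_i)]=\prod_i[Z(\Delta_i^-)],
\]
and the right side contains $[Z(\m^-)]$ once. Thus $D^k[Z(\m)]=[Z(\m)^{(k)}]$ is a positive integer multiple of $[Z(\m^-)]$, with coefficient at most one. So it equals $[Z(\m^-)]$.

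\smallskip\noindent\emph{The general case.}
Let $\mathcal C_0$ be the kernel of the exact functor $(\cdot)^{(k)}$. It contains no twist of $Z(\m)$. We claim that in any product of all the $Z(\Delta_i)$, interchanging adjacent factors $Z(\Delta)$ and $Z(\Delta')$, with $\Delta$ short and $\Delta'$ not short, does not change the product in $\mathcal C/\mathcal C_0$, up to $\approx$.

If the two segments are not linked, this follows from (Z2) and (Z3). Suppose they are linked, on a cuspidal $\rho$ of $\ol{G_{r_0}}$. The cosocle of $\Pi^{\rev}(\Delta+\Delta')$ and the socle of $\Pi(\Delta+\Delta')$ are twist-invariant sums of equally many twists of $Z(\Delta+\Delta')$. So they are isomorphic, which gives a morphism between the two products. By Lemma \ref{L:word}(2), its kernel and cokernel involve only twists of $Z(\n)$, where $\n=(\Delta\cup\Delta')+(\Delta\cap\Delta')$. As $\Delta\cap\Delta'$ is shorter than $\Delta$,
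\[
k_\n=r_0n(\rho)+k_{\Delta\cap\Delta'}<r_0n(\rho)+k_\Delta=k_{\Delta+\Delta'}.
\]
After multiplication by the remaining factors, the kernel and cokernel therefore lie in $\mathcal C_0$. This proves the claim.

So in $\mathcal C/\mathcal C_0$ we have
\[
\Pi(\m)\approx\Pi(\m_<)\times\Pi(\m_\ge),\qquad
\Pi^{\rev}(\m)\approx\Pi^{\rev}(\m_<)\times\Pi^{\rev}(\m_\ge).
\]
Hence Lemma \ref{L:soc} applies to $Y=Z(\m_<)\times Z(\m_\ge)$. Modulo classes in $\mathcal C_0$, we get $[Z(\m_<)][Z(\m_\ge)]=e\,[Z(\m)]$ for an integer $e$. We have $e\ge1$, because the two factors have depths $k_{\m_<}$ and $k_{\m_\ge}$, so that $Y^{(k)}\ne0$. We have $e\le1$, because $\prod_i[Z(\Delta_i)]$ contains $[Z(\m)]$ once.

Now apply $D^k$, noting that $k_{\m_<}$ is the degree of $\m_<$ and that $(\m_\ge)^-=\m^-$:
\[
D^k[Z(\m)]=D^{k_{\m_<}}[Z(\m_<)]\cdot D^{k_{\m_\ge}}[Z(\m_\ge)]=w(Z(\m_<))\,[Z(\m^-)].\qed
\]

\subsection{The generic spectrum}

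\begin{cor}
The representation $Z(\m)$ is generic if and only if every segment of $\m$ has length at most its $n(\rho)$. In that case $w(Z(\m))=w(Z(\m_<))$.
\end{cor}

\begin{proof}
The condition says that $k_\m=r$. Apply Theorem \ref{T:der}.
\end{proof}

\section{Wavefront sets and the local Langlands correspondence}

\subsection{Kazhdan--Patterson and Savin covers}

Let $\m=\sum_i\Delta_i$, where $\Delta_i$ has length $l_i$ and lies on a cuspidal representation $\rho_i$ of $\ol{G_{r_i^0}}$. Write
\[
l_i=a_in(\rho_i)+b_i\quad\text{with }0\le b_i<n(\rho_i),\qquad h_i=r_i^0n(\rho_i),\qquad r_i=r_i^0l_i.
\]
Let $\Delta_i^\circ$ consist of the first $b_i$ members of $\Delta_i$. Adding partitions part by part, put
\begin{equation}\label{E:lambda}
\lambda_\m=\sum_i\big(\underbrace{h_i,\dots,h_i}_{a_i},\,r_i^0b_i\big),\qquad
\m_j=\sum_{i:\,a_i=j}\Delta_i^\circ\quad(j\ge0).
\end{equation}

\begin{thm}\label{T:WF}
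For a KP-cover or an S-cover, and for any $p$, we have $\lambda_{Z(\m)}=\lambda_\m$ and
\[
\WF(Z(\m))=\{\lambda_\m\},\qquad
c_{\lambda_\m}(Z(\m))=\delta_r^{-1}\prod_{j\ge0}w(Z(\m_j)).
\]
In particular $c_{\lambda_\m}(Z(\m))=1$ if $n(\rho_i)\mid l_i$ for all $i$.
\end{thm}

\begin{proof}
Apply $\m\mapsto\m^-$ a total of $j$ times. The resulting multisegment $\n$ has $\n_<=\m_j$, and $k_\n$ is the $(j+1)$-th part of $\lambda_\m$. Iterating Theorem \ref{T:der} gives $\lambda_{Z(\m)}=\lambda_\m$ and
\[
\delta_r\dim\Wh_{\lambda_\m}(Z(\m))=\prod_jw(Z(\m_j))>0.
\]

Suppose $\Wh_\mu(Z(\m))\ne0$. Then $\Wh_\mu(\Pi(\m))\ne0$. By \eqref{E:Leib} and Proposition \ref{P:N}, we can write $\mu_j=\sum_i\mu_{ij}$ with $0\le\mu_{ij}\le h_i$ and $\sum_j\mu_{ij}=r_i$. So the sum of any $j$ parts of $\mu$ is at most $\sum_i\min(jh_i,r_i)$. This is the sum of the first $j$ parts of $\lambda_\m$. Thus $\mu\le\lambda_\m$, and Lemma \ref{L:crit} applies.

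If $n(\rho_i)\mid l_i$ for all $i$, every $\m_j$ is empty. Also $n_\alpha\mid r$ by Theorem \ref{T:one}, so $\delta_r=1$.
\end{proof}

\subsection{Arbitrary covers}\label{S:all}

The case $r=1$ is trivial, so let $r\ge2$. Let $E_r$ be the universal topological central extension of $\SL_r(F)$. Its kernel is the cyclic group $\mu(F)$ of all roots of unity in $F$ \cite{Moo68,Mat69}. It maps canonically to every cover of $G_r$. This map is compatible with conjugation by $G_r$ and with the lifts of unipotent subgroups. The restriction to $\SL_r(F)$ of an $n$-fold KP-cover is $E_r/\mu(F)^n$.

\begin{thm}\label{T:all}
Let $\pi$ be an irreducible representation of any cover $\widetilde G$ of $G_r$. Let $n'$ be the order of the character through which $\mu(F)\subset E_r$ acts on $\pi$. Then there are an $n'$-fold KP-cover, a faithful character $\epsilon'$ of $\mu_{n'}$, and an $\epsilon'$-genuine representation $Z(\m)$ such that
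\[
\pi|_{E_r}\approx Z(\m)|_{E_r}.
\]
For any such $\m$, we have $\lambda_\pi=\lambda_\m$ and $\WF(\pi)=\{\lambda_\m\}$.
\end{thm}

For a genuine representation of a Brylinski--Deligne cover, $n'=n_\alpha$.

\begin{proof}
Let $C$ be the kernel of $\widetilde G\to G_r$. The preimage of the scalars in $F^{\times|C|}$ is central. Together with the image of $E_r$, it generates an open normal subgroup of finite index, since $F$ has characteristic zero. By Clifford theory, $\pi|_{E_r}$ is a finite multiple of the direct sum of the $G_r$-conjugates of one irreducible representation $\sigma$.

Take any $n'$-fold KP-cover $\ol{G_r}$. Then $\sigma$ factors through $\ol{\SL_r(F)}$ and is genuine for a suitable faithful $\epsilon'$. Let $\ol Z$ be the central subgroup of $\ol{G_r}$ lying over the scalars in $F^{\times n'}$. The finite group $\ol Z\cap\ol{\SL_r(F)}$ acts on $\sigma$ by a character. Extending this character to $\ol Z$ extends $\sigma$ to the finite index subgroup $\ol Z\,\ol{\SL_r(F)}$.

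Induce to $\ol{G_r}$ and take an irreducible summand $Z(\m)$. Its restriction to $E_r$ is again a multiple of the sum of the $G_r$-conjugates of $\sigma$. So $\pi|_{E_r}\approx Z(\m)|_{E_r}$.

The spaces $\Wh_\mu$ depend only on the restriction to $E_r$. They therefore vanish for the same compositions $\mu$ for $\pi$ and for $Z(\m)$. Now $\lambda_\pi$ is the lexicographically largest composition with $\Wh_\mu(\pi)\ne0$, so $\lambda_\pi=\lambda_\m$. Lemma \ref{L:crit}, which holds for every cover, gives $\WF(\pi)=\{\lambda_\m\}$.
\end{proof}

\begin{cor}\label{C:min}
Let $\pi$ be an irreducible genuine representation of any Brylinski--Deligne cover of $G_r$. Write $r=an_\alpha+b$ with $0\le b<n_\alpha$. Then $\lambda_\pi\ge(n_\alpha^a,b)$. In particular, $\pi$ is generic if $r\le n_\alpha$.
\end{cor}

\begin{proof}
Theorem \ref{T:one}, applied to the KP-cover of degree $n_\alpha$, gives $h_i\ge n_\alpha$. Hence $\sum_i\min(jh_i,r_i)\ge\min(jn_\alpha,r)$ for all $j$.
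\end{proof}

For the genericity of Iwahori-spherical representations of tame covers of high degree, for general split groups, see \cite{Kar26}.

\subsection{Relation with the local Langlands correspondence}

Let $\ol{G_r}$ be a KP-cover. We use the metaplectic correspondence \cite{FK86} through \cite[Proposition 3.14]{Zou22}, where $p$ is unrestricted. It says that a cuspidal representation $\rho$ of $\ol{G_{r_0}}$ lifts to the essentially square-integrable representation of $G_{r_0}$ attached to a segment of some length $l(\rho)\mid r_0$, and that $s_\rho=l(\rho)/n$. This is the only place where we rely on the trace formula.

In \cite[\S6.2]{GWZ}, this lift is used to attach a parameter $\phi_{L(\m)}$ to the Aubert--Zelevinsky dual $L(\m)$ of $Z(\m)$. Its nilpotent orbit $\mathcal O(\phi_{L(\m)})$ has, for each $i$, exactly $r_i^0/l(\rho_i)$ parts equal to $l_il(\rho_i)$. The covering Barbasch--Vogan duality $d_{BV}^{(n)}$ of \cite{GLLS} replaces each part $an+b$, where $0\le b<n$, by the partition $(n^a,b)$, and adds the results.

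\begin{cor}
For every KP-cover and every $p$, the integer $l(\rho)$ divides $n$, and
\[
\WF(Z(\m))=\{d_{BV}^{(n)}(\mathcal O(\phi_{L(\m)}))\}.
\]
\end{cor}

\begin{proof}
By Proposition \ref{P:N}, $n/l(\rho)=n(\rho)$ is an integer. Thus $l_il(\rho_i)=a_in+b_il(\rho_i)$, with $b_il(\rho_i)<n$. The sum of $r_i^0/l(\rho_i)$ copies of $(n^{a_i},b_il(\rho_i))$ is $(h_i^{a_i},r_i^0b_i)$. Sum over $i$ and apply Theorem \ref{T:WF}.
\end{proof}

\subsection{Some remarks}

Theorem \ref{T:WF} expresses the leading coefficient through the Whittaker dimensions of the generic representations $Z(\m_j)$. By the proof of Lemma \ref{L:word}, the products $\prod_i[Z(\Delta_i)]$ form a basis of $R$ which is unitriangular with respect to the $[Z(\m)]$. So each $w(Z(\m_j))$ is an integral polynomial in the numbers $w_l$, $0<l<n(\rho)$, attached to the cuspidals involved.

For $p\nmid n$, Zou \cite{Zou25} proved that $w_l=\binom{n(\rho)}{l}$. For $p\mid n$ this formula is false in general, and we have not evaluated $w_l$ in the range $0<l<n(\rho)$. The wavefront sets depend only on the positivity of these numbers, which is Proposition \ref{P:N}.

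\begin{thebibliography}{GLLS}

\bibitem[Ber84]{Ber84} J. Bernstein, \emph{$P$-invariant distributions on $\GL(N)$ and the classification of unitary representations of $\GL(N)$ (non-Archimedean case)}, Lecture Notes in Math. 1041, Springer, 1984, 50--102.

\bibitem[BZ76]{BZ76} I. N. Bernstein and A. V. Zelevinsky, \emph{Representations of the group $\GL(n,F)$, where $F$ is a non-archimedean local field}, Russian Math. Surveys 31 (1976), 1--68.

\bibitem[BZ77]{BZ77} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups. I}, Ann. Sci. \'Ec. Norm. Sup\'er. 10 (1977), 441--472.

\bibitem[BD01]{BD01} J.-L. Brylinski and P. Deligne, \emph{Central extensions of reductive groups by $\mathbf K_2$}, Publ. Math. IH\'ES 94 (2001), 5--85.

\bibitem[Cai19]{Cai19} Y. Cai, \emph{Fourier coefficients for theta representations on covers of general linear groups}, Trans. Amer. Math. Soc. 371 (2019).

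\bibitem[FK86]{FK86} Y. Flicker and D. Kazhdan, \emph{Metaplectic correspondence}, Publ. Math. IH\'ES 64 (1986), 53--110.

\bibitem[GLLS]{GLLS} F. Gao, B. Liu, C.-H. Lo and F. Shahidi, \emph{Covering Barbasch--Vogan duality and wavefront sets of genuine representations}, arXiv:2511.14750.

\bibitem[GLT]{GLT} F. Gao, B. Liu and W.-Y. Tsai, \emph{Quasi-admissible, raisable nilpotent orbits, and theta representations}, arXiv:2307.00573.

\bibitem[GW]{GW} F. Gao and R. Wang, \emph{Geometric wavefront sets of genuine Iwahori-spherical representations}, arXiv:2601.15670.

\bibitem[GWZ]{GWZ} F. Gao, R. Wang and J. Zou, \emph{Wavefront sets for genuine representations of $\GL$-covers of Kazhdan--Patterson or Savin types}, arXiv:2604.01585.

\bibitem[JLS]{JLS} D. Jiang, B. Liu and G. Savin, \emph{Raising nilpotent orbits in wave-front sets}, arXiv:1412.8742.

\bibitem[Kap23]{Kap23} E. Kaplan, \emph{Rankin--Selberg integrals and $L$-functions for covering groups of general linear groups}, Int. Math. Res. Not. (2023).

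\bibitem[KLZ]{KLZ} E. Kaplan, E. Lapid and J. Zou, \emph{Classification of irreducible representations of metaplectic covers of the general linear group over a non-archimedean local field}, Represent. Theory 27 (2023); arXiv:2206.14731.

\bibitem[Kar26]{Kar26} E. Karasiewicz, \emph{High degree covers and genericity}, arXiv:2611.13988.

\bibitem[KOW]{KOW} E. Karasiewicz, E. Okada and R. Wang, \emph{Types and stable wave front set of theta representations}, Adv. Math. (2026).

\bibitem[KP84]{KP84} D. Kazhdan and S. J. Patterson, \emph{Metaplectic forms}, Publ. Math. IH\'ES 59 (1984), 35--142.

\bibitem[LM20]{LM20} E. Lapid and Z. Mao, \emph{Local Rankin--Selberg integrals for Speh representations}, Compos. Math. 156 (2020); arXiv:1806.10528.

\bibitem[Li12]{Li12} W.-W. Li, \emph{La formule des traces pour les rev\^etements de groupes r\'eductifs connexes. II. Analyse harmonique locale}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012), 787--859.

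\bibitem[Mat69]{Mat69} H. Matsumoto, \emph{Sur les sous-groupes arithm\'etiques des groupes semi-simples d\'eploy\'es}, Ann. Sci. \'Ec. Norm. Sup\'er. 2 (1969), 1--62.

\bibitem[MW87]{MW87} C. M\oe glin and J.-L. Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. 196 (1987), 427--452.

\bibitem[Moo68]{Moo68} C. C. Moore, \emph{Group extensions of $p$-adic and adelic linear groups}, Publ. Math. IH\'ES 35 (1968).

\bibitem[Pat15]{Pat15} S. P. Patel, \emph{A theorem of M\oe glin and Waldspurger for covering groups}, Pacific J. Math. 273 (2015), 225--239.

\bibitem[Reu93]{Reu93} C. Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem[Suz98]{Suz98} T. Suzuki, \emph{Distinguished representations of metaplectic groups}, Amer. J. Math. 120 (1998), 723--755.

\bibitem[Tad86]{Tad86} M. Tadi\'c, \emph{Classification of unitary representations in irreducible representations of general linear group (non-Archimedean case)}, Ann. Sci. \'Ec. Norm. Sup\'er. 19 (1986), 335--382.

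\bibitem[Var14]{Var14} S. Varma, \emph{On a result of M\oe glin and Waldspurger in residual characteristic $2$}, Math. Z. 277 (2014), 1027--1048.

\bibitem[Zel80]{Zel80} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups. II}, Ann. Sci. \'Ec. Norm. Sup\'er. 13 (1980), 165--210.

\bibitem[Zou22]{Zou22} J. Zou, \emph{Local metaplectic correspondence and applications}, arXiv:2209.05852.

\bibitem[Zou23]{Zou23} J. Zou, \emph{Simple type theory for metaplectic covers of $\GL(r)$ over a non-archimedean local field}, arXiv:2308.16143.

\bibitem[Zou25]{Zou25} J. Zou, \emph{Gelfand--Graev representation as a Hecke algebra module of simple types of a finite central cover of $\GL(r)$}, arXiv:2502.07262.

\end{thebibliography}

\end{document}
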